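\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}

\title[Positivity of the mixed Pi\~neiro recurrence]{Positivity of the Mixed Pi\~neiro Recurrence\\ by Deletion of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma\~nas found the exact region in which the Christoffel bidiagonal factors of the mixed Pi\~neiro recurrence matrix are positive, two larger regions in which the matrix is positive on its band, and a criterion for its boundedness. We give a short proof of this classification for every bandwidth. When the mixed forms are normalized to equal one at $x=1$, deleting an exponent acts on them by a bidiagonal matrix with row sums one, whose entries are read off from an identity between three linear polynomials. Deleting one period of exponents from first to last gives the Christoffel factors. Deleting the same exponents from last to first gives both larger regions at once. No determinant is evaluated, and no hypergeometric formula, duality or zero counting is used.
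\end{abstract}

\maketitle

\section{Introduction}

The signs of a bidiagonal factorization are easiest to see when its factors have row sums one. Each row is then a pair $(t,1-t)$, and one only has to decide whether $0<t<1$. This paper applies that observation to the step-line recurrence matrix of the mixed Pi\~neiro weights $x^{\alpha_i+\beta_j}$, $1\le i\le p$, $1\le j\le q$, and to its Christoffel factorization
\begin{equation}\label{eq:intro}
T=L_1\cdots L_p\,U_q\cdots U_1 .
\end{equation}
When all the factors are positive, \eqref{eq:intro} is called a positive bidiagonal factorization (PBF).

Factorizations of this kind were constructed for general mixed systems in \cite{BFM}, and their Pi\~neiro entries were computed in \cite{BDFM}. For $q=1$, they were derived from hypergeometric contiguous relations in \cite{BDFLM}, and an urn model for $p=2$ was given in \cite{GI}. The classification of positivity and boundedness for all $p,q$ is due to Ma\~nas \cite[Theorems~7.9 and~7.13, Propositions~7.18 and~7.19]{M}. It is the part of \cite{M} that we take as its main theorem and reprove in full. The general Markov-chain formulas of \cite[Sections~2--6]{M} are independent of it and are not revisited.

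The proof in \cite{M} inverts the triangular factors of a Cauchy matrix, writes the entries of \eqref{eq:intro} as Pochhammer products, and counts their negative factors. The larger regions need two further arguments, one with rational Newton bases and one with the transposed system. A zero count for Chebyshev systems then justifies the stochastic normalization. Later work studies the shifted moment matrices in general \cite{M2} and extends the classification to mixed Jacobi weights by means of minors in a Newton basis \cite{M3}.

Here the normalization comes first, and one elementary lemma replaces those arguments. Several ingredients are borrowed. The rational function \eqref{eq:phi} is the two-sequence version of the one that defines the M\"untz--Legendre polynomials, which also equal one at $x=1$ \cite{BEZ}. Mellin transforms are used for the Pi\~neiro forms in \cite{BDFM}, and both \eqref{eq:phi}, up to a constant, and the product \eqref{eq:h} occur in \cite[Propositions~7.2 and~8.12]{M}. The reverse order in Section~\ref{subsec:band} is the order in which \cite[Lemma~7.14]{M} moves poles by adjacent interchanges. Our contribution is to base the whole proof on Lemma~\ref{lem:deletion}, which removes any exponent of either family in a single step.

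\subsection{Main results}

\begin{enumerate}
\item \emph{The factorization (Section~\ref{sec:deletion}).} Proposition~\ref{pro:factorization} obtains \eqref{eq:intro} by diagonal scaling from factors whose entries are quotients of two linear expressions in the parameters.

\item \emph{Positivity and boundedness (Section~\ref{sec:classification}).} Theorem~\ref{thm:PBF} gives the exact PBF region. Theorem~\ref{thm:band} decides positivity on the band whenever both parameter vectors have diameter less than one. It contains both larger regions of \cite{M}, together with the stochastic normalization. Theorem~\ref{thm:bounded} gives the growth of the factors and the boundedness criterion.

\item \emph{The Markov chain (Section~\ref{sec:Markov}).} The same formulas yield the spectral representation and the contents of the urns.
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the definitions. The complete proof occupies Sections~\ref{sec:deletion} and~\ref{sec:classification}, and Section~\ref{sec:Markov} is an application. The only outside fact about total positivity that is used is that a product of nonnegative bidiagonal matrices is totally nonnegative, meaning that all its minors are nonnegative. This follows from the Cauchy--Binet formula.

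\section{Preliminaries on the mixed Pi\~neiro system}\label{sec:prelim}

The system is described below by two sequences of exponents. Sequences and matrices are indexed from $0$, positive means strictly positive, and empty products equal one.

\subsection{Exponents, forms and factors}

Fix $p,q\ge1$. The admissible domain $\mathcal A$ consists of the pairs $(\ba,\bb)\in\mathbb R^p\times\mathbb R^q$ for which all the numbers $\alpha_i$, $\beta_j$, $\alpha_i+\beta_j$ exceed $-1$, and no two components of the same vector differ by an integer. For such a pair and $k\ge0$, put
\[
\xi_{kq+j-1}=\beta_j+k\quad(1\le j\le q),\qquad
\eta_{kp+i-1}=\alpha_i+k+1\quad(1\le i\le p).
\]
Then
\begin{equation}\label{eq:period}
\xi_{N+q}=\xi_N+1,\qquad \eta_{N+p}=\eta_N+1 .
\end{equation}

Call a pair $(\xi,\eta)$ of real sequences \emph{regular} if neither sequence has a repeated term and $\xi_r+\eta_s>0$ for all $r,s$. The Pi\~neiro pair is regular, and regularity survives the deletion of terms. The \emph{monic form} $B_N$ of a regular pair is defined by
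\begin{equation}\label{eq:B}
B_N\in x^{\xi_N}+\operatorname{span}\{x^{\xi_0},\dots,x^{\xi_{N-1}}\},
\qquad
\int_0^1B_N(x)\,x^{\eta_r-1}\dd x=0\quad(0\le r<N).
\end{equation}
For the Pi\~neiro pair, this is the monic type-II step-line form. We write $B$ for the column $(B_N)_{N\ge0}$.

A superscript $(a,b)$ indicates that the first $a$ terms of $\eta$ and the first $b$ terms of $\xi$ have been removed. These removals are the cyclic Christoffel transformations. The recurrence matrix and its Christoffel factors are the matrices with finitely supported rows such that
\begin{equation}\label{eq:def}
xB=TB,\qquad B^{(a-1,0)}=L_aB^{(a,0)},\qquad B^{(0,b)}=U_bB^{(0,b-1)},
\end{equation}
for $1\le a\le p$ and $1\le b\le q$. They are unique, because each family of forms is linearly independent, and they are constructed in Section~\ref{sec:deletion}. These are the matrices of \cite{M}, whose Appendix~A writes the last two relations in terms of the coefficient matrices of the forms.

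Comparison of the monic terms gives $(L_a)_{N,N}=(U_b)_{N,N+1}=1$. The other entries of the bidiagonal factors are denoted by
\[
\ell_{a,N}=(L_a)_{N+1,N},\qquad u_{b,N}=(U_b)_{N,N}.
\]
The \emph{band} is the set of positions $(N,M)$ with $-p\le M-N\le q$. Its lower and upper parts are those with $M\le N$ and $M\ge N$.

\subsection{Parameter regions}

For $1\le s\le q$, let $\inv_s(\bb)$ be the number of indices $j<s$ with $\beta_j>\beta_s$.

\begin{definition}[Regions in the admissible domain]
Set
\begin{align*}
\mathcal W&=\{(\ba,\bb)\in\mathcal A:\ \max\ba-\min\ba<1,\ \ \max\bb-\min\bb<1\},\\
\mathcal E&=\{(\ba,\bb)\in\mathcal W:\ \inv_s(\bb)\text{ is even for }1\le s\le q\},\\
\mathcal S&=\{(\ba,\bb)\in\mathcal W:\ \beta_1<\dots<\beta_q\},\\
\mathcal D^\vee&=\{(\ba,\bb)\in\mathcal W:\ \alpha_1<\dots<\alpha_p\},
\end{align*}
and $\mathcal S^\vee=\mathcal D^\vee\cap\mathcal E$, $\mathcal R=\mathcal S\cap\mathcal D^\vee$. Let $\mathcal T$ be the set of admissible pairs for which $T$ is nonnegative on the band.
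\end{definition}

The sets $\mathcal R,\mathcal S,\mathcal D^\vee,\mathcal S^\vee,\mathcal T$ are the regions with the same letters in \cite[Section~7]{M}. An admissible pair lies in $\mathcal R$ exactly when both $\xi$ and $\eta$ are increasing. On $\mathcal S$, the sequence $\xi$ is increasing.

\section{Deletion of exponents and bidiagonal factorization}\label{sec:deletion}

This section first treats an arbitrary regular pair. The periodicity \eqref{eq:period} is needed only in the last subsection.

\subsection{Forms normalized at the endpoint}

For a finite sum $f=\sum_rc_rx^{\xi_r}$, let $\widehat f(z)=\sum_rc_r/(z+\xi_r)$. This rational function determines $f$, and
\[
\widehat f(\eta_s)=\int_0^1f(x)x^{\eta_s-1}\dd x,\qquad
\widehat{xf}(z)=\widehat f(z+1),\qquad
f(1)=\lim_{z\to\infty}z\widehat f(z).
\]
By partial fractions, the formula
\begin{equation}\label{eq:phi}
\widehat\varphi_N(z)=\frac{(z-\eta_0)\cdots(z-\eta_{N-1})}{(z+\xi_0)\cdots(z+\xi_N)}
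\end{equation}
defines a combination $\varphi_N=\varphi_N[\xi,\eta]$ of $x^{\xi_0},\dots,x^{\xi_N}$ with $\varphi_N(1)=1$.

\begin{lemma}[Monic normalization]\label{lem:monic}
For every regular pair, \eqref{eq:B} has the unique solution $B_N=h_N\varphi_N$, where
\begin{equation}\label{eq:h}
h_N=B_N(1)=\prod_{r=0}^{N-1}\frac{\xi_N-\xi_r}{\xi_N+\eta_r}\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
If $f$ is a combination of $x^{\xi_0},\dots,x^{\xi_N}$, then $\widehat f$ is a polynomial of degree at most $N$ divided by the denominator in \eqref{eq:phi}. The orthogonality conditions say that this polynomial vanishes at $\eta_0,\dots,\eta_{N-1}$, that is, that $f$ is a multiple of $\varphi_N$. The coefficient of $x^{\xi_N}$ in $\varphi_N$ is the residue of \eqref{eq:phi} at $-\xi_N$, which is $1/h_N$.
\end{proof}

Thus $B=H\varphi$ with $H=\diag(h_N)$. If $\xi$ is increasing, every $h_N$ is positive.

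\subsection{The deletion lemma}

\begin{lemma}[Deleting one exponent]\label{lem:deletion}
Let $(\xi,\eta)$ be regular, let $k\ge0$, and let $\xi'$ and $\eta'$ be the sequences obtained by deleting $\xi_k$ and $\eta_k$, respectively. Then
\[
\varphi[\xi,\eta]=D\,\varphi[\xi,\eta'],\qquad
\varphi[\xi',\eta]=E\,\varphi[\xi,\eta],
\]
where $D$ and $E$ are bidiagonal, with
\begin{align*}
D_{N,N-1}&=\frac{\eta_N-\eta_k}{\xi_N+\eta_N},&
D_{N,N}&=\frac{\xi_N+\eta_k}{\xi_N+\eta_N}&&(N>k),\\
E_{N,N+1}&=\frac{\xi_{N+1}-\xi_k}{\xi_{N+1}+\eta_N},&
E_{N,N}&=\frac{\xi_k+\eta_N}{\xi_{N+1}+\eta_N}&&(N\ge k),
\end{align*}
and all their other rows are those of the identity. Both matrices have row sums one and a positive diagonal. If the deleted term is smaller than all later terms of its sequence, the corresponding matrix is stochastic and its displayed entries are positive.
\end{lemma}

\begin{proof}
For $N\le k$, the form $\varphi_N$ does not involve $\eta_k$. For $N>k$, formula \eqref{eq:phi} gives the proportion
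\[
\widehat\varphi_N[\xi,\eta]:\widehat\varphi_N[\xi,\eta']:\widehat\varphi_{N-1}[\xi,\eta']
=(z-\eta_k):(z-\eta_N):(z+\xi_N),
\]
and $z-\eta_k=D_{N,N}(z-\eta_N)+D_{N,N-1}(z+\xi_N)$.

For $N<k$, the form $\varphi_N$ does not involve $\xi_k$. For $N\ge k$,
\[
\widehat\varphi_N[\xi',\eta]:\widehat\varphi_N[\xi,\eta]:\widehat\varphi_{N+1}[\xi,\eta]
=(z+\xi_k):(z+\xi_{N+1}):(z-\eta_N),
\]
and $z+\xi_k=E_{N,N}(z+\xi_{N+1})+E_{N,N+1}(z-\eta_N)$. The signs are clear from the entries, since every sum $\xi_r+\eta_s$ is positive.
\end{proof}

\subsection{The Christoffel factors}

Return to the Pi\~neiro pair. Repeated use of Lemma~\ref{lem:deletion} with $k=0$ gives
\[
\varphi^{(a-1,0)}=\widetilde L_a\varphi^{(a,0)},\qquad
\varphi^{(0,b)}=\widetilde U_b\varphi^{(0,b-1)},
\]
where the bidiagonal matrices $\widetilde L_a$ and $\widetilde U_b$ have row sums one, positive diagonals, and
\begin{equation}\label{eq:prob}
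(\widetilde L_a)_{N,N-1}=\frac{\eta_{N+a-1}-\eta_{a-1}}{\xi_N+\eta_{N+a-1}},\qquad
(\widetilde U_b)_{N,N+1}=\frac{\xi_{N+b}-\xi_{b-1}}{\xi_{N+b}+\eta_N}.
\end{equation}
Put $P_\downarrow=\widetilde L_1\cdots\widetilde L_p$, $P_\uparrow=\widetilde U_q\cdots\widetilde U_1$ and $P=P_\downarrow P_\uparrow$, so that
\begin{equation}\label{eq:grouped}
\varphi=P_\downarrow\varphi^{(p,0)},\qquad \varphi^{(0,q)}=P_\uparrow\varphi .
\end{equation}

\begin{proposition}[Factorization of the recurrence matrix]\label{pro:factorization}
On $\mathcal A$, one has $x\varphi=P\varphi$ and
\begin{equation}\label{eq:scaling}
T=HPH^{-1},\qquad
L_a=H^{(a-1,0)}\widetilde L_a\bigl(H^{(a,0)}\bigr)^{-1},\qquad
U_b=H^{(0,b)}\widetilde U_b\bigl(H^{(0,b-1)}\bigr)^{-1}.
\end{equation}
Moreover, \eqref{eq:intro} holds, and, with $g_N=h_{N+1}/h_N$,
\begin{equation}\label{eq:entries}
\ell_{a,N}=\frac{\eta_{N+a}-\eta_{a-1}}{\xi_{N+1}+\eta_{a-1}}\,g_N^{(a,0)},\qquad
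u_{b,N}=\frac{\xi_{b-1}+\eta_N}{\xi_{N+b}-\xi_{b-1}}\,g_N^{(0,b-1)}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:period} and \eqref{eq:phi}, $\widehat\varphi_N^{\,(p,0)}(z+1)=\widehat\varphi_N^{\,(0,q)}(z)$. Hence $x\varphi^{(p,0)}=\varphi^{(0,q)}$, and \eqref{eq:grouped} gives $x\varphi=P_\downarrow P_\uparrow\varphi$. Substituting $B=H\varphi$ in \eqref{eq:def} proves \eqref{eq:scaling}. Since $H^{(p,0)}=H^{(0,q)}$ by \eqref{eq:h}, the product of the factors telescopes to $T$. Finally, \eqref{eq:entries} follows from \eqref{eq:scaling} on dividing $(L_a)_{N+1,N}$ by $(L_a)_{N+1,N+1}=1$, and $(U_b)_{N,N}$ by $(U_b)_{N,N+1}=1$.
\end{proof}

\section{The positivity and boundedness classification}\label{sec:classification}

The three parts of the classification are now read from Section~\ref{sec:deletion}.

\subsection{The exact PBF region}

\begin{theorem}[Positivity of the Christoffel factors]\label{thm:PBF}
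Let $(\ba,\bb)\in\mathcal A$. All the entries $\ell_{a,N}$ and $u_{b,N}$ are positive if and only if $(\ba,\bb)\in\mathcal R$, that is,
\[
\alpha_1<\dots<\alpha_p<\alpha_1+1,\qquad \beta_1<\dots<\beta_q<\beta_1+1 .
\]
More precisely, all $u_{b,N}$ are positive if and only if $\xi$ is increasing. In that case, all $\ell_{a,N}$ are positive if and only if $\eta$ is increasing.
\end{theorem}

\begin{proof}
If $\xi$ is increasing, every $g_N^{(a,b)}$ is positive. By \eqref{eq:entries}, $u_{b,N}>0$, and $\ell_{a,N}$ has the sign of $\eta_{N+a}-\eta_{a-1}$. So all $\ell_{a,N}$ are positive if $\eta$ is increasing. Conversely, the inequalities $\ell_{a,0}>0$ give $\eta_0<\dots<\eta_p$, and $\eta$ is then increasing by \eqref{eq:period}.

Now suppose that all $u_{b,1}$ are positive. By \eqref{eq:scaling}, $u_{b,1}$ is a positive multiple of $h_1^{(0,b)}/h_1^{(0,b-1)}$, and $h_1^{(0,b)}$ has the sign of $\xi_{b+1}-\xi_b$. The differences $\xi_1-\xi_0,\dots,\xi_q-\xi_{q-1}$ therefore share one sign. Their sum is one, so they are positive and $\xi$ is increasing.
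\end{proof}

\subsection{Positivity on the band}\label{subsec:band}

The products $P_\downarrow$ and $P_\uparrow$ depend only on which exponents are deleted, so the order of deletion may be changed. On $\mathcal W$, the reverse order makes every step stochastic.

\begin{theorem}[Band positivity and stochastic normalization]\label{thm:band}
Let $(\ba,\bb)\in\mathcal W$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item The matrix $P=H^{-1}TH$ is stochastic, totally nonnegative, and positive on the band.
\item The matrix $T$ is nonnegative on the band if and only if $(\ba,\bb)\in\mathcal E$. In that case $h=B(1)$ is a positive vector with $Th=h$, the matrix $T$ is positive on the band, and $L_1\cdots L_p$ is totally nonnegative and positive on the lower band.
\item On $\mathcal S$, every factor $U_b$ is positive.
\end{enumerate}
In particular,
\[
\mathcal R\subseteq\mathcal S\cap\mathcal S^\vee,\qquad
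\mathcal S\cup\mathcal S^\vee\subseteq\mathcal E\subseteq\mathcal T,\qquad
\mathcal D^\vee\cap\mathcal T=\mathcal S^\vee .
\]
\end{theorem}

\begin{proof}
(i) Delete $\eta_{p-1},\eta_{p-2},\dots,\eta_0$ in this order, keeping $\xi$ fixed. Just before $\eta_k$ is deleted, the sequence is
\[
(\eta_0,\dots,\eta_k,\eta_p,\eta_{p+1},\dots).
\]
Since $\ba$ has diameter less than one, $\eta_k$ is smaller than every later term. Lemma~\ref{lem:deletion} gives a stochastic matrix $D_k$ whose diagonal is positive and whose subdiagonal is positive in the rows $N>k$. In the same way, deleting $\xi_{q-1},\dots,\xi_0$ with $\eta$ fixed gives stochastic matrices $E_k$ whose diagonal is positive and whose superdiagonal is positive in the rows $N\ge k$. By \eqref{eq:grouped} and the linear independence of the forms,
\[
P_\downarrow=D_{p-1}\cdots D_0,\qquad P_\uparrow=E_0\cdots E_{q-1}.
\]
Thus $P_\downarrow$, $P_\uparrow$ and $P$ are stochastic and totally nonnegative.

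For $0\le i\le\min\{p,N\}$, consider the path from $N$ to $N-i$ that steps down in $D_{i-1},\dots,D_0$ and stays in the other factors. For $k<i$ it enters $D_k$ in row $N-i+k+1>k$, so its weight is positive. For $0\le j\le q$, consider the path from $N$ to $N+j$ that steps up in $E_0,\dots,E_{j-1}$ and then stays. For $k<j$ it enters $E_k$ in row $N+k\ge k$, so its weight is positive too. Hence $P_\downarrow$ is positive on the lower band and $P_\uparrow$ on the upper band, diagonals included. Their product is therefore positive on the whole band.

(ii) Write $N=kq+s-1$ with $1\le s\le q$. Since $\bb$ has diameter less than one, $\xi_r<\xi_N$ for $r<kq$. The remaining terms before $\xi_N=\beta_s+k$ are the numbers $\beta_j+k$ with $j<s$. Thus \eqref{eq:h} gives
\[
\operatorname{sgn}h_N=\operatorname{sgn}h_N^{(p,0)}=(-1)^{\inv_s(\bb)} .
\]
Now $T_{N,M}=h_NP_{N,M}/h_M$. If $T_{N,N+1}\ge0$ for every $N$, then by (i) all $h_N$ have the sign of $h_0=1$, so every $\inv_s(\bb)$ is even. Conversely, on $\mathcal E$ both $H$ and $H^{(p,0)}$ have positive diagonals. The assertions then follow from the proof of (i), because $T=HPH^{-1}$ and $L_1\cdots L_p=HP_\downarrow(H^{(p,0)})^{-1}$. The identity $Th=h$ is $TB=xB$ at $x=1$.

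(iii) On $\mathcal S$ the sequence $\xi$ is increasing, so Theorem~\ref{thm:PBF} applies.

The final relations follow from (ii), since every $\inv_s(\bb)$ vanishes on $\mathcal S$.
\end{proof}

The region $\mathcal E$ can be larger than the union treated in \cite{M}. For instance, $\ba=(\frac12,0)$ and $\bb=(\frac13,\frac23,0)$ give a point of $\mathcal E\setminus(\mathcal S\cup\mathcal S^\vee)$. This extension is a by-product, and we claim no priority for it: a criterion of parity type for mixed Jacobi weights is given in \cite[Theorem~4.27]{M3}.

\subsection{Boundedness}

Let $\theta_N=\xi_{N+1}-\xi_N$. This sequence has period $q$, and its sum over a period is one. Its values are the cyclic spacings $\beta_2-\beta_1,\dots,\beta_q-\beta_{q-1},\,1+\beta_1-\beta_q$.

\begin{theorem}[Growth of the factors and boundedness]\label{thm:bounded}
Let $(\ba,\bb)\in\mathcal R$. As $N\to\infty$ in a fixed residue class modulo $q$,
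\begin{equation}\label{eq:growth}
\ell_{a,N}=C_aN^{q\theta_N-1}\bigl(1+O(N^{-1})\bigr),\qquad
u_{b,N}=C'_bN^{q\theta_{N+b-1}-1}\bigl(1+O(N^{-1})\bigr),
\end{equation}
with positive constants that depend on the class. If all spacings equal $1/q$, then $T$ is bounded on every $\ell^s$, $1\le s\le\infty$. Otherwise it is bounded on none of them. The matrix $P$ is bounded on every $\ell^s$ in both cases, so in the second case $P=H^{-1}TH$ is not a bounded similarity.
\end{theorem}

\begin{proof}
On the residue class, $\theta=\theta_N>0$ is constant, and \eqref{eq:h} gives
\[
g_N=\frac{\theta}{\xi_{N+1}+\eta_N}\,
\prod_{j=1}^{N}\Bigl(1+\frac{\theta}{\xi_N-\xi_{N-j}}\Bigr)
\prod_{r=0}^{N-1}\Bigl(1+\frac{\theta}{\xi_N+\eta_r}\Bigr)^{-1}.
\]
Below, $c_1,c_2,c_3$ are constants. The first quotient is $c_1N^{-1}(1+O(N^{-1}))$ with $c_1>0$. The positive number $\xi_N-\xi_{N-j}=j/q+O(1)$ depends only on $j$ and the class. The logarithm of the first product is therefore the $N$th partial sum of a fixed series with terms $q\theta/j+O(j^{-2})$, and equals $q\theta\log N+c_2+O(N^{-1})$. Since $\xi_N+\eta_r=N/q+r/p+O(1)$, the logarithm of the second product is
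\[
-\frac1N\sum_{r=0}^{N-1}\frac{\theta}{1/q+r/(pN)}+O(N^{-1})=c_3+O(N^{-1}),
\]
by comparison of the Riemann sum with its integral. Thus $g_N=CN^{q\theta_N-1}(1+O(N^{-1}))$ with $C>0$. The argument applies equally to the shifted pairs, which are increasing and satisfy \eqref{eq:period}. Both prefactors in \eqref{eq:entries} are $q/p+O(N^{-1})$, and \eqref{eq:growth} follows.

A banded matrix is bounded on $\ell^s$ exactly when its entries are bounded. This settles the claim for the stochastic matrix $P$, and also for $T$ when all spacings are $1/q$. Otherwise some spacing exceeds $1/q$, and $u_{1,N}$ is unbounded. The path that stays in the lower factors, steps up in $U_q,\dots,U_2$ and stays in $U_1$ shows that $T_{N,N+q-1}\ge u_{1,N+q-1}$. So the entries of $T$ are unbounded.
\end{proof}

\section{The associated Markov chain}\label{sec:Markov}

The normalization at $x=1$ also shortens the description of the Pi\~neiro chain in \cite[Sections~7 and~8]{M}. Put $\psi_M=\varphi_M[\eta-1,\xi+1]$, where the constants are added to every term. This form is a combination of $x^{\eta_0-1},\dots,x^{\eta_M-1}$, is orthogonal to $x^{\xi_0},\dots,x^{\xi_{M-1}}$, and equals one at $x=1$.

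\begin{corollary}[Spectral representation and null recurrence]
On $\mathcal W$,
\[
(P^k)_{N,M}=(\xi_M+\eta_M)\int_0^1x^k\varphi_N(x)\psi_M(x)\dd x,
\qquad
\lim_{k\to\infty}k(P^k)_{N,M}=\xi_M+\eta_M .
\]
The chain with transition matrix $P$ is irreducible and null recurrent.
\end{corollary}

\begin{proof}
Orthogonality gives $\int_0^1\varphi_N\psi_M\dd x=0$ for $N\ne M$. For $N=M$, only the term $x^{\eta_M-1}$ of $\psi_M$ contributes. By Lemma~\ref{lem:monic}, the integral is then
\[
\widehat\varphi_M(\eta_M)\prod_{r<M}\frac{\eta_M+\xi_r}{\eta_M-\eta_r}=\frac1{\xi_M+\eta_M}.
\]
Integrating $x^k\varphi=P^k\varphi$ against $\psi_M$ proves the first formula. The limit follows because $\varphi_N\psi_M$ is a finite combination of powers whose coefficients sum to one. Positivity on the band gives irreducibility and aperiodicity. The return probabilities tend to zero and have a divergent sum, so the chain is null recurrent.
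\end{proof}

\begin{example}[Explicit urns]
Let $(\ba,\bb)\in\mathcal R$ be rational, with common denominator $K$. By \eqref{eq:prob}, row $N$ of each stochastic factor is one draw from the following urn:
\[
\begin{array}{c|cc}
 &\text{balls for a move}&\text{balls for a stay}\\ \hline
\widetilde L_a& K(\eta_{N+a-1}-\eta_{a-1})&K(\xi_N+\eta_{a-1})\\
\widetilde U_b& K(\xi_{N+b}-\xi_{b-1})&K(\xi_{b-1}+\eta_N)
\end{array}
\]
For $\ba=(-\frac13,0,\frac13)$ and $\bb=(0,\frac13)$, one has $3\xi=(0,1,3,4,6,\dots)$ and $3\eta=(2,3,4,5,\dots)$. The factor $\widetilde L_1$ moves from $N=1,2,3$ with probabilities $\frac14,\frac27,\frac13$, and $\widetilde U_2$ moves from $N=0,1,2$ with probabilities $\frac25,\frac37,\frac12$. These values agree with \cite[Example~8.2]{M}.
\end{example}

\section{Conclusions and outlook}

The identity $T=HPH^{-1}$ separates the two sources of signs in the Pi\~neiro recurrence. The factors of $P$ compare each deleted exponent with the later ones, while $H$ records the inversions of $\xi$. The first comparison accounts for the ordering and diameter conditions. The diagonal $H$ accounts for the parity condition and for the possible unboundedness of $T$.

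Outside $\mathcal W$, the matrix $T$ can still be positive on its band \cite[Example~7.17]{M}. Formula \eqref{eq:prob} remains valid there, but some of its entries are negative, and the argument above does not determine the whole of $\mathcal T$.

\end{document}
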